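\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\e}{\epsilon}
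\newcommand{\ol}{\overline}
\newcommand{\bo}{\overline{\omega}}

\begin{document}

\title[Fourier-Mukai transforms of stable sheaves on genus one fibrations]{Fourier-Mukai transforms of slope stable torsion-free sheaves on genus one fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a relative Fourier-Mukai transform between flat genus one fibrations of dimension at least three. We give a necessary and sufficient condition for a complex of positive rank to have a limit tilt stable, or semistable, transform. On threefolds the result covers every polarisation. It needs no section, and no assumption on the singular fibers, the canonical class, the cohomology ring or the base. Under an explicit positivity condition the limit can be dispensed with: slope semistability corresponds to a single tilt stability for a multipolarisation, for all Chern characters of a given slope at once. Without this condition, the transform of a slope stable bundle on a $K$-trivial Weierstra{\ss} threefold can be unstable for every tilt stability.
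\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The relative Fourier-Mukai transform of a slope stable sheaf on an elliptic fibration is usually a 2-term complex. If the polarisation is allowed to depend on the Chern classes, one can often arrange for the transform to be a stable sheaf, as in the work of Bridgeland-Maciocia \cite{BM}. For a fixed polarisation, the natural notion on the other side is the tilt stability of Bayer-Macr\`i-Toda \cite{BMT}.

Lo \cite{Lo} compared the two notions on a Weierstra{\ss} threefold $p:X\to S$ with section $\Theta$, by moving the ample class in tilt stability towards the fiber direction. He called the result \emph{limit tilt stability}. His main theorem has two parts. A slope stable torsion-free sheaf satisfying a vanishing condition (V) has a limit tilt stable transform. In the other direction, a limit tilt semistable object of nonzero fiber degree comes from a slope semistable sheaf after a modification in codimension 2. The theorem assumes that:
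\begin{itemize}
\item $X$ is $K$-trivial;
\item the even cohomology of $X$ is generated by $\Theta$ over that of $S$;
\item $K_S\equiv hH$ for an ample class $H$, and the polarisation is $a\Theta+bp^*H$.
\end{itemize}
In this article we remove these assumptions and replace the two implications by an equivalence. We then ask when the limit is needed at all.

\subsection{Main results}
Let $p:X\to S$ and $q:Y\to S$ be flat genus one fibrations of smooth projective varieties, with $\dim X=\dim Y=n\geq3$. Let $\Phi:D^b(X)\to D^b(Y)$ be a relative Fourier-Mukai transform as in \ref{ss:fib}. We measure slopes on $X$ by a class $\alpha$ in the interior of the cone of movable curves, such as $\bo^{n-1}$ for a polarisation $\bo$.

Let $\Wc$ be the category of sheaves $T$ on $X$ of codimension at least 2 for which $\Phi T$ is a sheaf. Let $\Wc_\infty\subset\Wc$ consist of those supported over a subset of codimension at least 2 in $S$. Let $\Ac_\mu$ be the category of complexes $E$, with cohomology in degrees 0 and 1, such that $H^0(E)$ is zero or torsion-free and $\mu_\alpha$-semistable of slope $\mu$, and $H^1(E)\in\Wc$.

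\begin{thm}[Proposition \ref{prop:match}, Theorem \ref{thm:main}]\label{thm:i1}
Suppose $p_*\alpha$ is proportional to $H^{n-2}$ for an ample divisor $H$ on $S$. When $n=3$, this holds for $\alpha=\bo^2$ and every polarisation $\bo$. Then there is a limit tilt stability on $Y$, with slope function $\nu$, that has the following properties.
\begin{itemize}
\item[(A)] Let $E$ be a $\mu_\alpha$-stable torsion-free sheaf. Then $\Phi E[1]$ is limit tilt stable if and only if $\nu(\Phi T)\prec\nu(\Phi E[1])$ for every nonzero subsheaf $T\subseteq E^{**}/E$ in $\Wc$.
\item[(B)] Let $E\in D^b(X)$ have positive rank and slope $\mu$. Then $\Phi E[1]$ is limit tilt (semi)stable if and only if $E$ lies in $\Ac_\mu$ and is not destabilised by an exact triangle in $\Ac_\mu$.
\end{itemize}
\end{thm}

For $n\geq4$, the condition on $p_*\alpha$ is necessary for the two slope functions to match. After a change of the $B$-field, the condition in (A) only excludes subsheaves in $\Wc_\infty$, and those obstruct every tilt stability (Corollaries \ref{cor:twist} and \ref{cor:tilt}).

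The limit tilt stability above involves a real constant $w_0$, given by \eqref{eq:w}. It is positive for the polarisations $a\Theta+p^*\ol H$ on a Weierstra{\ss} fibration. On any fibration it becomes positive once we add to $\alpha$ a large multiple of the fiber class, independent of the sheaves considered.

\begin{thm}[Theorems \ref{thm:exact} and \ref{thm:small}]\label{thm:i2}
Suppose $w_0>0$.
\begin{itemize}
\item[(A)] Fix $\mu\in\RR$. There is a $B$-field such that, for every ample class $L$ on $Y$, the functor $\Phi[1]$ identifies
\[
\{E\in\Ac_\mu:\Hom(\Wc_\infty[-1],E)=0\}
\]
with the category of tilt semistable objects of slope zero for the multipolarisation $(H,\dots,H,L)$. A reflexive sheaf of slope $\mu$ is stable if and only if its transform is.
\item[(B)] For $E$ of positive rank, $\Phi E[1]$ is limit tilt (semi)stable if and only if it is tilt (semi)stable for all ample classes sufficiently close to the limit along the defining curve.
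\end{itemize}
\end{thm}

Part (A) involves no limit and no bound on Chern classes. One might now expect a stable bundle to have a tilt stable transform for every polarisation. This is false.

\begin{thm}[Theorem \ref{thm:counter}]\label{thm:i3}
There are a $K$-trivial Weierstra{\ss} threefold, a polarisation, and a slope stable bundle $E$ of rank two, such that no shift of the Poincar\'e transform of $E$ is tilt semistable for any ample class and any $B$-field.
\end{thm}

By Theorem \ref{thm:i1}, this transform is nonetheless limit tilt stable.

\textbf{Main ideas of proofs.} We obtain the parameters on $Y$ by applying $\Phi$ to a class in $K$-theory that represents the degree function on $X$. This avoids any description of the cohomology ring. The limit heart then pulls back to a tilt of $\Coh(X)$, where the leading term of the slope singles out $\Ac_\mu$. For Theorems \ref{thm:i2} and \ref{thm:i3}, we show that the tilt semistable objects of a given slope lie in a whole family of hearts. One heart in this family can be kept fixed while the ample class degenerates.

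\subsection{Relation to prior work}
The closest earlier results are \cite{Lo} and its predecessor \cite{Lo14} on product threefolds; Remark \ref{rem:Lo} recovers the main theorem of \cite{Lo}. Elliptic surfaces are treated by Liu-Lo-Martinez \cite{LLM}, Lo \cite{Lo20}, Lo-Martinez \cite{LM} and Yoshioka \cite{Yos}. Ordering slopes by their germs comes from Bayer \cite{Bay}. The category $\Ac_\mu$ is modelled on one used by Toda \cite{Toda}, and the complexes in Corollary \ref{cor:twist} generalise the $\pi$-stable pairs of Oberdieck-Shen \cite{OS}.

Lemma \ref{lem:heart} is a variant of Lo's results on weight functions under tilting \cite[Section 3]{Lo20}. Sun \cite{Sun} uses versions of tilt stability that involve a class pulled back from the base. The principle that the semistable objects of slope zero do not depend on the denominator of the slope is familiar on surfaces, and is developed by Li \cite{Li}.

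We leave two questions open. We neither use nor prove the Harder-Narasimhan property of limit tilt stability in this generality. Also, in Theorem \ref{thm:i2}(B) we do not show that tilt semistability for a single ample class implies limit tilt semistability.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes the setting. In Section \ref{sec:cohom} we find the parameters, and in Section \ref{sec:limit} we define limit tilt stability. Sections \ref{sec:main}, \ref{sec:tilt} and \ref{sec:counter} prove Theorems \ref{thm:i1}, \ref{thm:i2} and \ref{thm:i3}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Our fibrations}\label{ss:fib}
We work over $\mathbb C$. Let $X,Y,S$ be smooth projective varieties with $\dim X=\dim Y=n\geq3$. Let $p:X\to S$ and $q:Y\to S$ be flat morphisms whose general fibers are smooth connected curves of genus one. We assume given integral functors $\Phi:D^b(X)\to D^b(Y)$ and $\Psi:D^b(Y)\to D^b(X)$, whose kernels are sheaves on $X\times_SY$ flat over both factors, such that
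\begin{equation}\label{eq:inv}
\Psi\Phi\cong[-1],\qquad\Phi\Psi\cong[-1].
\end{equation}
Thus $F=\Phi E[1]$ if and only if $E=\Psi F$. We write $f$ for the class of a fiber of $p$ or $q$. The letter $H$ denotes an ample divisor on $S$, and also its pullbacks.

\textbf{Example.} The assumptions hold for a Weierstra{\ss} fibration with smooth total space, with $Y=X$ and $\Phi$ given by the Poincar\'e sheaf \cite[Section 6.2]{FMNT}.

\textbf{Example.} They hold for a flat, relatively minimal elliptic threefold and a Mukai dual fibration \cite[Theorem 1.2, Section 8.4]{BM}. Here there may be no section, and the fibers may be reducible or nonreduced.

\subsection{WIT sheaves}
The following facts are symmetric in $\Phi$ and $\Psi$. The functor $\Phi$ commutes with tensoring by pullbacks from $S$ and with restriction to open subsets of $S$. In particular, it preserves the image in $S$ of the support. For a sheaf $E$, the sheaves $\Phi^iE=H^i(\Phi E)$ vanish for $i\neq0,1$. We call $E$ WIT$_i$ if $\Phi^{1-i}E=0$.

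By \eqref{eq:inv}, $\Phi^iE$ is WIT$_{1-i}$ for $\Psi$, and the WIT$_0$ and WIT$_1$ sheaves form a torsion pair. A sheaf is WIT$_0$ over any open subset of $S$ over which its support is finite. Hence
\begin{equation}\label{eq:wit}
\dim p(\supp T)=\dim T-1\quad\text{for every nonzero WIT$_1$ sheaf }T.
\end{equation}

Let $\Coh^{\leq k}$ denote the sheaves of dimension at most $k$. We set
\begin{align*}
\Wc&=\{T\in\Coh^{\leq n-2}(X):T\text{ is WIT}_0\},\\
\Vc&=\{T\in\Coh^{\leq n-2}(X):T\text{ is WIT}_1\},\\
\Wc_\infty&=\{T\in\Wc:\dim p(\supp T)\leq n-3\}=\{T\in\Wc:H^{n-2}\ch_2(T)=0\},\\
\Nc&=\{V\in\Coh(Y):\dim q(\supp V)\leq n-3\}\subseteq\Coh^{\leq n-2}(Y).
\end{align*}
By \eqref{eq:wit}, the last category is the extension closure
\begin{equation}\label{eq:N}
\Nc=\langle\Phi\Vc[1],\Phi\Wc_\infty\rangle.
\end{equation}

\subsection{Slope stability}
Numerical classes have real coefficients. A curve class $\gamma$ is \emph{positive} if $\gamma M>0$ for every nonzero pseudoeffective divisor class $M$. Products of $n-1$ ample classes are positive.

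Effective divisors of bounded $\gamma$-degree fall into finitely many numerical classes, locally uniformly in $\gamma$. A torsion-free sheaf $V$ embeds in some $\OO(M)^{\oplus m}$, and then $\rk(V')M-\ch_1(V')$ is effective for all $V'\subseteq V$. It follows that $V$ has a Harder-Narasimhan (HN) filtration for $\mu_\gamma=\gamma\ch_1/\ch_0$, and that its extremal slopes $\mu^\pm_\gamma(V)$ are continuous in $\gamma$.

A \emph{degree function} is a function $d=\gamma\ch_1-c\,\ch_0$ with $\gamma$ positive and $c\in\RR$. Let $\Tc(d)$ consist of the sheaves all of whose quotients of positive rank have $d>0$. Let $\Fc(d)$ consist of the torsion-free sheaves all of whose subsheaves have $d\leq0$. These form a torsion pair, with tilt $\Bc(d)=\langle\Fc(d)[1],\Tc(d)\rangle$.

Call a product $\Omega$ of $n-2$ nef classes \emph{admissible} if $\Omega L$ is positive for every ample class $L$. For such $\Omega$ and $L$, the Hodge index theorem gives
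\begin{equation}\label{eq:hodge}
(\Omega L^2)(\Omega M^2)\leq(\Omega LM)^2
\end{equation}
for all divisor classes $M$. For a torsion-free sheaf $V$ of rank $r$, we have the Bogomolov inequality
\begin{equation}\label{eq:bog}
(\Omega L^2)\,\Omega\bigl(\ch_1(V)^2-2r\,\ch_2(V)\bigr)\geq-r^2\bigl(\mu^+_{\Omega L}(V)-\mu^-_{\Omega L}(V)\bigr)^2.
\end{equation}
For rational ample classes this follows from \cite[Theorem 5.1]{Lan}, and the general case follows by continuity. The left-hand side is unchanged if we replace $\ch$ by $\ch^B=e^{-B}\ch$.

We will also use Dickson's lemma: a subset of $\mathbb Z^k$ that is bounded below has finitely many minimal elements for the product order, and each of its elements dominates one of them.

\subsection{Slope functions and weights}
Let $\Bc$ be the heart of a bounded t-structure. Let $D,N$ be additive functions with values in an ordered field. We call $(D,N)$ a \emph{slope pair} on $\Bc$ if $D\geq0$ on $\Bc$, and $N(F)\geq0$ whenever $F\in\Bc$ has $D(F)=0$. We put $\nu=N/D$, with $\nu=+\infty$ if $D=0$.

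A nonzero $F\in\Bc$ is \emph{stable} (resp.\ \emph{semistable}) if $\nu(G)<\nu(F/G)$ (resp.\ $\leq$) for all $0\neq G\subsetneq F$. A semistable object of finite slope receives no nonzero morphism from an object of $\Bc$ with $D=0$.

Let $\Bc^0$ be the Serre subcategory on which $D=N=0$. For an additive function $\theta$, let $\Sc(\theta,\Bc)$ be the category of $F\in\Bc$ with $\theta(F)=0$ and $\theta(G)\leq0$ for all subobjects $G$. These are the semistable objects in the sense of King.

\begin{lem}\label{lem:king}
Let $F\in\Bc$ have $D(F)>0$, and put $\theta=N-\nu(F)D$. Then $F$ is semistable if and only if $F\in\Sc(\theta,\Bc)$ and $\Hom(\Bc^0,F)=0$. It is stable if and only if, in addition, every exact triangle $G\to F\to G'$ in $\Sc(\theta,\Bc)$ has $G=0$ or $G'\in\Bc^0$.
\end{lem}

\begin{proof}
Let $0\neq G\subsetneq F$ and $G'=F/G$. If $D(G),D(G')>0$, then $\nu(G)-\nu(G')$ has the sign of $\theta(G)$. If $D(G)=0$, then $\nu(G)>\nu(G')$, and $\theta(G)=N(G)$ is positive unless $G\in\Bc^0$. If $D(G')=0$, then $\nu(G)<\nu(G')$, and $\theta(G)=-N(G')$ is negative unless $G'\in\Bc^0$. Finally, if $F\in\Sc(\theta,\Bc)$ and $\theta(G)=0$, then $G,G'\in\Sc(\theta,\Bc)$.
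\end{proof}

\subsection{Tilt stability}\label{ss:tilt}
Let $\Omega$ be admissible, $L$ ample, $B$ a divisor class and $w>0$. Put
\[
D=\Omega L\,\ch_1^B,\qquad N=\Omega\,\ch_2^B-w\,\ch_0.
\]
If $F\in\Bc(D)$ has $D(F)=0$, then $H^0(F)\in\Coh^{\leq n-2}$, and $H^{-1}(F)$ is zero or semistable with $D=0$. By \eqref{eq:hodge} and \eqref{eq:bog},
\[
N(F)\geq w\rk H^{-1}(F)+\Omega\,\ch_2(H^0(F)).
\]
So $(D,N)$ is a slope pair on $\Bc(D)$, and $\Bc^0$ consists of the sheaves in $\Coh^{\leq n-2}$ with $\Omega\,\ch_2=0$. We call the resulting notion \emph{$(\Omega,L,B,w)$-stability}.

\emph{Tilt stability} is the case $\Omega=\omega^{n-2}$, $L=\omega$, with $\omega$ ample. For $n=3$, rescaling $\omega$ reduces any $w>0$ to the normalisation $w=\omega^3/6$ of \cite{BMT,Lo}.

\section{Cohomological Fourier-Mukai transforms}\label{sec:cohom}

\subsection{The class $H^{n-2}$}
The next lemma holds equally on $X$.

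\begin{lem}\label{lem:kernel}
The kernel of $H^{n-2}:N^1(Y)\to N_1(Y)$ is
\[
K=\{q^*\eta:\eta\in N^1(S),\ H^{n-2}\eta=0\}.
\]
Moreover, $H^{n-2}$ is admissible.
\end{lem}

\begin{proof}
The kernel contains $K$ and is defined over $\QQ$. Let $M$ be a rational class in it, and fix an ample divisor $A$ on $Y$. The class $q^*q_*(AM)/(Af)$ lies in $K$. After subtracting it we have $q_*(AM)=0$, and we must show $M=0$.

Let $U\subseteq S$ be the open set over which $q$ is smooth. Let $C$ be a general complete intersection curve of divisors in $|mH|$, with $m\gg0$. On the smooth surface $Y_C=q^{-1}(C)$ we have $M^2=AM=0$, so $M|_{Y_C}=0$ in rational cohomology.

By the Zariski-Lefschetz theorem, $\pi_1(C\cap U)\to\pi_1(U)$ is onto. Restriction to $C\cap U$ is therefore injective on $H^0$ and $H^1$ of any local system. The Leray spectral sequence now shows that $M|_{q^{-1}(U)}$ is pulled back from $H^2(U,\QQ)$. Since $q_*(AM)=0$, it vanishes.

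So $M$ is represented by a $\QQ$-divisor supported over $S\setminus U$. By flatness, each of its components dominates a prime divisor of $S$, which $C$ meets transversally at general points. By Zariski's lemma, the restriction of this $\QQ$-divisor to $Y_C$ is a combination of whole fibers. Hence it is a pullback from $S$, and $q_*(AM)=0$ gives $M=0$.

Now let $L$ be ample and $M$ pseudoeffective, with $H^{n-2}LM=0$. The linear form $L'\mapsto H^{n-2}L'M$ is nonnegative on the ample cone and vanishes at an interior point. So it is zero, and $M=q^*\eta\in K$. Similarly, $H'\mapsto H^{n-3}H'LM$ is nonnegative on the ample cone of $S$ and vanishes at $H$. Thus $H^{n-3}\eta^2=0$, and $\eta=0$ by the Hodge index theorem on $S$.
\end{proof}

\subsection{Matching the parameters}
Choose an ample divisor $A$ on $Y$, a class $B\in N^1(Y)$ and a polynomial $w_\e\in\RR[\e]$. Put
\[
\omega_\e=H+\e A,\qquad D_\e=\omega_\e^{n-1}\ch_1^B,\qquad N_\e=\omega_\e^{n-2}\ch_2^B-w_\e\ch_0.
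\]
The functions $D_0,N_0$ depend only on $(H,B,w_0)$.

\begin{defn}
The parameters \emph{match} a positive class $\alpha\in N_1(X)$ if there are $\kappa,\kappa'>0$ and $\mu_0\in\RR$ such that, for all $E\in D^b(X)$,
\begin{equation}\label{eq:match}
D_0(\Phi E[1])=\kappa\rk E,\qquad N_0(\Phi E[1])=\kappa'\bigl(\alpha\,\ch_1(E)-\mu_0\rk E\bigr).
\end{equation}
\end{defn}

Since $H^n=0$, replacing $B$ by $B-kH$ fixes $D_0$ and replaces $N_0$ by $N_0+kD_0$. This preserves matching, and realises every value of $\mu_0$ as $k$ runs through $\RR$.

For general $y\in Y$, the sheaf $\Psi\OO_y$ is 1-dimensional by \eqref{eq:wit}. We write its cycle as $\rho f$, with $\rho>0$.

\begin{prop}\label{prop:match}
Given $H$ and a positive class $\alpha$, matching parameters exist if and only if $p_*\alpha\in\RR H^{n-2}$. In that case $\alpha=H^{n-2}\ol L$ for some $\ol L\in N^1(X)$, and we may take
\begin{equation}\label{eq:w}
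w_0=\frac{H^{n-2}\ol L^2}{2(\rho\,\ol Lf)^2}+\frac{H^{n-2}\bigl(2K_Y^2-c_2(Y)\bigr)}{24}.
\end{equation}
If $n=3$ and $\alpha$ is rational, then a suitable $H$ always exists.
\end{prop}

\begin{proof}
Suppose \eqref{eq:match} holds. Twisting $E$ by a divisor $\eta$ from $S$ changes $N_0$ by $(H^{n-2}\eta/H^{n-1})D_0$, where the ratio is computed on $S$. It changes $\alpha\,\ch_1(E)$ by $(p_*\alpha\cdot\eta)\rk E$. Hence $p_*\alpha\in\RR H^{n-2}$.

Conversely, this condition says that $\alpha$ annihilates the kernel of the symmetric map $H^{n-2}:N^1(X)\to N_1(X)$, by Lemma \ref{lem:kernel}. So $\alpha=H^{n-2}\ol L$. Also $c:=\rho\,\ol Lf>0$, because $\alpha H>0$.

For $\ell\in K(X)_\RR$, put $\ell'=\Phi\ell[1]$, $\xi=\ch(\ell)^\vee\td(X)$ and $\xi'=\ch(\ell')^\vee\td(Y)$. Either of $\xi,\xi'$ can be prescribed arbitrarily in the real Chow ring. The equivalence $\Phi[1]$ preserves the Euler pairing and commutes with the action of $K(S)$. Riemann-Roch therefore gives
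\begin{equation}\label{eq:adj}
\int_X\xi H^j\ch(E)=\int_Y\xi'H^j\ch(\Phi E[1])\qquad(j\geq0).
\end{equation}
Take $\xi=\ol L$. The case $j=0$, $E=\Psi\OO_y$ shows that $\xi'$ has constant term $c$. So we can write $\xi'=c\,e^{-B}(1-\zeta+\cdots)$, where $B$ is a divisor class, $\zeta$ has codimension 2, and the omitted terms have higher codimension. Put $w_0=H^{n-2}\zeta$. The cases $j=n-1$ and $j=n-2$ read
\[
(\alpha H)\rk E=c\,D_0(\Phi E[1]),\qquad\alpha\,\ch_1(E)=c\,N_0(\Phi E[1]).
\]
This is \eqref{eq:match}.

To compute $w_0$, write $\Delta=\ch_1^2-2\ch_0\ch_2$ and $\td_i=\td_i(Y)$. The definition of $\xi'$ gives $2\zeta=\Delta(\ell')/c^2+\td_1^2-2\td_2$. The case $E=\ell$, $j=n-2$ of \eqref{eq:adj} gives
\[
-H^{n-2}\ol L^2=H^{n-2}\bigl(c^2\td_2-\Delta(\ell')\bigr).
\]
Together these yield \eqref{eq:w}.

Finally, $p_*\alpha$ is a positive class on $S$. If $S$ is a surface, it is ample by Kleiman's criterion.
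\end{proof}

Replacing $\ol L$ by $\ol L+tH$ in \eqref{eq:w} shows that $w_0>0$ for the class $\alpha+tH^{n-1}$ when $t\gg0$.

\begin{eg}
Let $\Phi$ be the Poincar\'e transform of a Weierstra{\ss} fibration with section $\Theta$. Let $\alpha$ be a positive multiple of $\bo^{n-1}$, where $\bo=a\Theta+p^*\ol H$ is ample, and suppose $p_*\alpha=H^{n-2}$. Then we can take $\ol L=\Theta+tH$ for some $t$, and $\rho\,\ol Lf=1$. The class $K_X$ is pulled back from $S$. Noether's formula on the surfaces $p^{-1}(C)$ gives $H^{n-2}c_2(X)=-12H^{n-2}\Theta^2$. So \eqref{eq:w} becomes $w_0=\alpha\Theta>0$.
\end{eg}

\section{Limit tilt stability}\label{sec:limit}

From here to the end of Section \ref{sec:tilt}, we fix a positive class $\alpha$ and matching parameters. We order $\RR(\e)$ by declaring $g\prec g'$ if $g(\e)<g'(\e)$ for all small $\e>0$. We write $D,N$ for the functions $D_\e,N_\e$ with values in $\RR[\e]$.

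Let $\Tc^l$ (resp.\ $\Fc^l$) be the category of sheaves on $Y$ that lie in $\Tc(D_\e)$ (resp.\ $\Fc(D_\e)$) for all small $\e>0$.

\begin{lem}\label{lem:limitpair}
The $(\Tc(D_\e),\Fc(D_\e))$-decomposition of a sheaf $V$ is constant for small $\e>0$. Hence $(\Tc^l,\Fc^l)$ is a torsion pair, and $\Bc^l=\langle\Fc^l[1],\Tc^l\rangle$ is a heart.
\end{lem}

\begin{proof}
The integers $H^{n-1-k}A^k\ch_1(V')$ are bounded above as $V'$ runs through the subsheaves of $V$. Apply Dickson's lemma in each rank. We obtain finitely many subsheaves $V_i$ such that every $V'$ satisfies $D_\e(V')\leq D_\e(V_i)$ for all $\e>0$, for some $V_i$ of the same rank. We may take the $V_i$ saturated.

Let $V_1$ have the least rank among those that maximise $D$. For small $\e$, the subsheaf $V_1$ maximises $D_\e$ among all subsheaves, and no subsheaf of smaller rank does. So $V_1\in\Tc(D_\e)$ and $V/V_1\in\Fc(D_\e)$.
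\end{proof}

\begin{lem}\label{lem:A}
The heart $\Ac=\Psi(\Bc^l)$ equals $\langle\Fc_X,\Tc_X[-1]\rangle$ for a torsion pair $(\Tc_X,\Fc_X)$ in $\Coh(X)$. The class $\Tc_X$ contains $\Wc$ and consists of WIT$_0$ torsion sheaves. The class $\Fc_X$ contains $\Vc$ and all torsion-free sheaves.
\end{lem}

\begin{proof}
Suppose $V\in\Fc^l$ is WIT$_0$. Then $\kappa\rk\Psi V=D_0(V)\leq0$, so $\Psi V$ is a WIT$_1$ torsion sheaf. By \eqref{eq:wit}, its support does not dominate $S$. Since $V$ is torsion-free, $V=0$. As $\Fc^l$ is closed under subsheaves, all its objects are WIT$_1$.

Therefore the objects of $\Ac$ have cohomology only in degrees 0 and 1. Any such heart is the tilt at $\Tc_X=\Coh(X)\cap\Ac[1]$ and $\Fc_X=\Coh(X)\cap\Ac$ \cite[Lemma 1.1.2]{Pol}.

If $T\in\Tc_X$, then $\Phi T\in\Bc^l$. So $T$ is WIT$_0$, and $-\kappa\rk T=D_0(\Phi T)\geq0$. Thus $T$ is torsion, which implies that $\Fc_X$ contains the torsion-free sheaves. Finally, $\Phi\Wc$ and $\Phi\Vc[1]$ consist of torsion sheaves, and these lie in $\Bc^l$.
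\end{proof}

\begin{lem}
$(D,N)$ is a slope pair on $\Bc^l$, with $\Bc^0=\Coh^{\leq n-3}(Y)$.
\end{lem}

\begin{proof}
Clearly $D\succeq0$ on $\Bc^l$. Suppose $D(F)=0$. Then $H^0(F)\in\Coh^{\leq n-2}(Y)$. So $N(H^0(F))\succeq0$, with equality exactly when $H^0(F)\in\Coh^{\leq n-3}(Y)$.

The sheaf $V=H^{-1}(F)$ is WIT$_1$ with $D_0(V)=0$, so $T=\Psi V[1]$ is a torsion sheaf. If $V\neq0$, the support of $T$ dominates $S$, and $N_0(V[1])=\kappa'\alpha\,\ch_1(T)>0$.
\end{proof}

\begin{defn}
\emph{Limit tilt (semi)stability} is (semi)stability for the slope pair $(D,N)$ on $\Bc^l$.
\end{defn}

This definition imposes no sign condition on $w_0$. We transport $D,N,\nu$ to $\Ac$ by writing $\nu(E)=\nu(\Phi E[1])$, and so on. For $T\in\Wc$ we abbreviate $\nu(T[-1])=\nu(\Phi T)$ to $\nu(T)$. By \eqref{eq:N}, the objects of $\Vc$ and of $\Wc_\infty[-1]$ have $D=0$ and $N\succeq0$.

\begin{lem}\label{lem:slopeT}
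There is $\ol B\in N^1(X)$ such that every $T\in\Wc\setminus\Wc_\infty$ has finite slope, with
\[
\nu(T)|_{\e=0}=\frac{n-2}{n-1}\cdot\frac{H^{n-3}\ch_3^{\ol B}(T)}{H^{n-2}\ch_2(T)}.
\]
Replacing $B$ by $B-kH$ increases this number by $\frac{n-2}{n-1}k$. It increases $\nu(E)|_{\e=0}$ by $k$ when $\rk E>0$.
\end{lem}

\begin{proof}
The sheaf $\Phi T$ has rank zero, and $D_0(\Phi T)=N_0(\Phi T)=0$ by \eqref{eq:match}. Modulo $\e^2$ we thus have
\[
D(\Phi T)=(n-1)\e\,H^{n-2}A\,\ch_1(\Phi T),\qquad N(\Phi T)=(n-2)\e\,H^{n-3}A\,\ch_2^B(\Phi T).
\]
Take $\xi'=-Ae^{-B}$ in \eqref{eq:adj}. The case $E=\OO_x$, $j=0$ shows that the constant term $\lambda$ of $\xi$ is the $A$-degree of the 1-dimensional sheaf $\Phi\OO_x$. So $\lambda>0$. Write $\xi=\lambda(1-\ol B+\cdots)$. The cases $j=n-2$ and $j=n-3$ identify the two intersection numbers above with $\lambda H^{n-2}\ch_2(T)$ and $\lambda H^{n-3}\ch_3^{\ol B}(T)$.

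The claims about $k$ follow from the displayed expansions, and from the change $N_0\mapsto N_0+kD_0$.
\end{proof}

\begin{eg}\label{eg:Lo}
In the setting of \cite{Lo}, we have $K_S\equiv hH$, $\bo=a\Theta+bH$ and $B=0$. The class $\omega=u\Theta+vH$ moves along the curve
\[
\frac{\omega^3}{6}=w_0(hu+v),\qquad\text{where }w_0=\frac{\bo^2\Theta}{a(ha+2b)}.
\]
Choose $A=\Theta+mH$ ample, and put $\e=u/(v-mu)$. Then $\omega=(v-mu)\omega_\e$, and the limit tilt stability of \cite{Lo} is ours with $w_\e=w_0(1+(h+m)\e)$. The formulas of \cite[Sections 3 and 5]{Lo} give \eqref{eq:match} for $\alpha=\bo^2$, and give Lemma \ref{lem:slopeT} with $\ol B=-\frac12p^*K_S$.
\end{eg}

\section{Slope stability vs limit tilt stability}\label{sec:main}

Recall the category $\Ac_\mu$ from the introduction. It is contained in $\Ac$ by Lemma \ref{lem:A}. Put $\tau=\alpha\,\ch_1-\mu\,\ch_0$.

\begin{lem}\label{lem:first}
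Every $E\in\Sc(\tau,\Ac)$ has a subobject $T\in\Vc$ with $E/T\in\Ac_\mu$. Moreover,
\[
\Ac_\mu=\{E\in\Sc(\tau,\Ac):\Hom(\Vc,E)=0\}.
\]
\end{lem}

\begin{proof}
Let $E\in\Sc(\tau,\Ac)$. The sheaf $H^1(E)$ is torsion and WIT$_0$, and $H^1(E)[-1]$ is a quotient of $E$. So $\alpha\,\ch_1(H^1(E))\leq0$. Hence $H^1(E)\in\Wc$ and $\tau(H^0(E))=0$.

If $E'\subseteq H^0(E)$ has torsion-free quotient, then $E'$ and the quotient both lie in $\Fc_X$. So $E'$ is a subobject of $E$ in $\Ac$, and $\tau(E')\leq0$. In particular, the torsion subsheaf $T$ of $H^0(E)$ has codimension at least 2, and $H^0(E)/T$ is zero or semistable of slope $\mu$. The WIT$_0$ part of $T$ lies in $\Wc\cap\Fc_X=0$, so $T\in\Vc$. This proves the first claim and the inclusion $\supseteq$.

Conversely, let $E\in\Ac_\mu$. Then $\Hom(\Vc,E)=0$, as $H^0(E)$ is torsion-free. A subobject $E'$ has $H^0(E')\subseteq H^0(E)$ and $H^1(E')$ torsion. So $\tau(E')=\tau(H^0(E'))-\alpha\,\ch_1(H^1(E'))\leq0$.
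\end{proof}

For $g\in\RR(\e)$, let $\Wc_{\succ g}$ (resp.\ $\Wc_{\succeq g}$) consist of the $T\in\Wc$ all of whose nonzero quotient sheaves have $\nu\succ g$ (resp.\ $\nu\succeq g$).

\begin{thm}\label{thm:main}
Let $E\in D^b(X)$ have positive rank, and put $\mu=\mu_\alpha(E)$.
\begin{itemize}
\item[(A)] The object $\Phi E[1]$ is limit tilt stable (resp.\ semistable) if and only if $E\in\Ac_\mu$ and $\nu(E_1)\prec\nu(E_2)$ (resp.\ $\preceq$) for every exact triangle $E_1\to E\to E_2$ with $E_1,E_2\in\Ac_\mu$ nonzero.
\item[(B)] Suppose $E\in\Ac_\mu$ and $H^0(E)$ is $\mu_\alpha$-stable. Then $\Phi E[1]$ is limit tilt stable if and only if
\[
H^1(E)\in\Wc_{\succ\nu(E)}\quad\text{and}\quad\Hom(\Wc_{\succeq\nu(E)}[-1],E)=0.
\]
For semistability, interchange $\succ$ and $\succeq$.
\item[(C)] Suppose $E$ is a $\mu_\alpha$-stable torsion-free sheaf. Then $\Phi E[1]$ is limit tilt stable (resp.\ semistable) if and only if $\nu(T)\prec\nu(E)$ (resp.\ $\preceq$) for every nonzero subsheaf $T\subseteq E^{**}/E$ in $\Wc$.
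\end{itemize}
\end{thm}

\begin{proof}
(A) Put $\theta=N-\nu(E)D$. By \eqref{eq:match}, it is regular at $\e=0$, where it equals $\kappa'\tau$.

Suppose $\Phi E[1]$ is semistable. Then $E\in\Sc(\theta,\Ac)\subseteq\Sc(\tau,\Ac)$. Also $\Hom(\Vc,E)=0$, since $D$ vanishes on $\Vc$. So $E\in\Ac_\mu$ by Lemma \ref{lem:first}. The triangles in the statement are short exact sequences in $\Ac$, so the inequalities are necessary.

For the converse, take $0\to E'\to E\to E''\to0$ in $\Ac$ with $E',E''\neq0$. By Lemma \ref{lem:first}, $\tau(E')\leq0$. If $\tau(E')<0$, then $\theta(E')\prec0\prec\theta(E'')$, and so $\nu(E')\prec\nu(E'')$.

Suppose $\tau(E')=0$. Then $E''\in\Sc(\tau,\Ac)$, so it has a subobject $T\in\Vc$ with $E_2=E''/T\in\Ac_\mu$. The kernel $E_1$ of $E\to E_2$ lies in $\Sc(\tau,\Ac)$ and receives no nonzero morphism from $\Vc$. So $E_1\in\Ac_\mu$. If $E_2=0$, then $\nu(E'')=+\infty$ while $\nu(E')$ is finite. Otherwise, $D(T)=0$ and $N(T)\succeq0$ give
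\[
\nu(E')\preceq\nu(E_1),\qquad\nu(E_2)\preceq\nu(E''),
\]
and the hypothesis gives the required inequality.

(B) Since $H^0(E)$ is stable, in every triangle as in (A) one of $E_1,E_2$ has rank zero. That term lies in $\Wc[-1]$.

We first note that membership of $T\in\Wc$ in $\Wc_{\succ g}$ or $\Wc_{\succeq g}$ can be tested on quotients $T/R$ with $R\in\Wc$. Indeed, let $R\subsetneq T$ be arbitrary, with WIT$_0$ part $R_0$. Then $R/R_0\in\Vc$, and so $\nu(T/R_0)\preceq\nu(T/R)$.

If $E_2=Q[-1]$, then $Q$ is a quotient of $H^1(E)$. Every nonzero quotient with kernel in $\Wc$ occurs in this way. So the strict inequalities for these triangles amount to $H^1(E)\in\Wc_{\succ\nu(E)}$.

Next take a nonzero morphism $T[-1]\to E$ with $T\in\Wc_{\succeq\nu(E)}$. Its image $I$ in $\Ac$ has rank zero, because rank is nonnegative on $\Ac$. So $H^0(I)$ is a torsion subsheaf of $H^0(E)$, and vanishes. Thus $I=Q[-1]$ for a nonzero quotient $Q$ of $T$, and $I$ violates stability.

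Conversely, suppose $E$ has a nonzero subobject $T[-1]$ with $T\in\Wc$ and $\nu(T)\succeq\nu(E)$. Choose one that minimises the nonnegative integer $H^{n-2}\ch_2(T)$. If $T\notin\Wc_{\succeq\nu(E)}$, there is $R\subsetneq T$ in $\Wc$ with $\nu(T/R)\prec\nu(E)$. Then $T/R\notin\Wc_\infty$, and $R[-1]$ is a nonzero subobject with $\nu(R)\succ\nu(E)$. This contradicts minimality. Hence $\Hom(\Wc_{\succeq\nu(E)}[-1],E)\neq0$.

The semistable case follows by the same argument, with strict and weak inequalities interchanged in the conditions.

(C) Here $H^1(E_2)=0$, so $E_2$ is a torsion-free sheaf and $E_1=T[-1]$ with $T\in\Wc$. The triangles in (A) therefore correspond to the sheaves $E\subsetneq E_2\subseteq E^{**}$ with $T=E_2/E\in\Wc$.
\end{proof}

\begin{rem}\label{rem:Lo}
In Example \ref{eg:Lo}, condition (V) of \cite{Lo} implies that the inequality in (C) is already strict at $\e=0$. This gives the first part of the main theorem of \cite{Lo}. The second part is the statement $E\in\Ac_\mu$ in (A).
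\end{rem}

\begin{rem}
The only properties of $N$ used in Theorem \ref{thm:main} are \eqref{eq:match}, that $N\succ0$ on sheaves of dimension $n-2$, and that $N=0$ on sheaves of smaller dimension. So the theorem holds for an arbitrary positive $\alpha$ in any dimension, if we keep $D$ and take $N_\e(F)=\alpha\,\ch_1(\Psi F)+\e A^{n-2}\ch_2(F)$. In general this is not the numerator of a tilt slope.
\end{rem}

\begin{cor}\label{cor:twist}
Let $E\in\Ac_\mu$ with $H^0(E)$ $\mu_\alpha$-stable. Then $\Phi E[1]$ is limit tilt stable for the $B$-field $B-kH$ for all $k\gg0$ if and only if
\[
H^1(E)\in\Wc_\infty\quad\text{and}\quad\Hom(\Wc_\infty[-1],E)=0.
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:slopeT}, for $T\in\Wc\setminus\Wc_\infty$ the value of $\nu(E)-\nu(T)$ at $\e=0$ increases by $k/(n-1)$. With Theorem \ref{thm:main}(B), this gives necessity.

For sufficiency we use Theorem \ref{thm:main}(A). A term $E_2$ of rank zero has slope $+\infty$. A term $E_1=T[-1]$ has $H^{n-2}\ch_2(T)\geq1$, by the Hom vanishing. So it suffices to bound $H^{n-3}\ch_3^{\ol B}(T)$ from above, uniformly in $T$.

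By the cohomology sequence, $T$ is an extension of a subsheaf of $H^1(E)$ by a subsheaf of $H^0(E)^{**}/H^0(E)$. Let $Q$ be one of these two fixed sheaves, and let $R\subseteq Q$. The cycle $\ch_2(R)$ takes finitely many values. Fix $m$ with $mH$ very ample on $S$, and let $Z\subseteq X$ be a general intersection of $n-3$ divisors in $|mH|$. Then $R|_Z\subseteq Q|_Z$ are sheaves of dimension at most 1. So $\chi(R|_Z)$ is at most the generic value of $h^0(Q|_Z)$, and Riemann-Roch gives the bound.
\end{proof}

Take $X$ to be a Weierstra{\ss} Calabi-Yau threefold, and $\Phi$ to be $-\otimes\OO(\Theta)$ followed by the Poincar\'e transform. The complexes in Corollary \ref{cor:twist} with $\ch_0=1$ and $\ch_1=0$ are then the $\pi$-stable pairs of \cite{OS}.

\section{Slope stability vs tilt stability}\label{sec:tilt}

\subsection{Changing the heart}
The next two lemmas hold on any smooth projective variety.

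\begin{lem}\label{lem:heart}
For $i=1,2$, let $(\Tc_i,\Fc_i)$ be a torsion pair of sheaves, with tilt $\Bc_i=\langle\Fc_i[1],\Tc_i\rangle$. Let $\theta$ be an additive function with values in an ordered field. Suppose $\theta<0$ on the nonzero sheaves of $\Tc_1\cap\Fc_2$ and of $\Tc_2\cap\Fc_1$. Then $\Sc(\theta,\Bc_1)=\Sc(\theta,\Bc_2)$.
\end{lem}

\begin{proof}
Write $t_iV$ for the $\Tc_i$-part of a sheaf $V$. Let $F\in\Sc(\theta,\Bc_1)$, $V=H^0(F)$ and $U=H^{-1}(F)$.

The sheaf $V/t_1t_2V$ is a quotient of $F$ in $\Bc_1$, so it has $\theta\geq0$. It is an extension of $V/t_2V\in\Tc_1\cap\Fc_2$ by $t_2V/t_1t_2V\in\Tc_2\cap\Fc_1$. Both must vanish, so $V\in\Tc_2$.

Define $J\subseteq U$ by $J/t_2U=t_1(U/t_2U)$. Since $U/J\in\Fc_1$, the object $J[1]$ is a subobject of $F$ in $\Bc_1$, and $\theta(J)\geq0$. But $J$ is an extension of a sheaf in $\Tc_1\cap\Fc_2$ by $t_2U\in\Tc_2\cap\Fc_1$. So $J=0$ and $U\in\Fc_2$. Hence $F\in\Bc_2$.

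Now let $0\to G\to F\to G'\to0$ be exact in $\Bc_2$. Its long exact sequence of $\Bc_1$-cohomology is
\[
0\to P\to\mathcal H^0(G)\to F\to\mathcal H^0(G')\to Q[1]\to0.
\]
Here $P=t_1H^{-1}(G')\in\Tc_1\cap\Fc_2$, and $\mathcal H^1(G)=Q[1]$ with $Q=H^0(G)/t_1H^0(G)\in\Tc_2\cap\Fc_1$. Let $I$ be the image of $\mathcal H^0(G)$ in $F$. Then $\theta(G)=\theta(I)+\theta(P)+\theta(Q)\leq0$. So $F\in\Sc(\theta,\Bc_2)$, and the reverse inclusion follows by symmetry.
\end{proof}

Let $\theta=\Omega\,\ch_2^B-w\,\ch_0$, with $\Omega$ admissible and $w>0$. We call a degree function \emph{adapted} to $\theta$ if it has the form
\[
\Omega L\,\ch_1^B-c\,\ch_0,\qquad L\text{ ample},\quad c^2<2w\,\Omega L^2.
\]
By \eqref{eq:hodge}, $\sqrt{\Omega L^2}$ is concave in $L$. So the adapted functions form a convex set.

\begin{lem}\label{lem:adapted}
If $d_0,d_1$ are adapted to $\theta$, then $\theta(V)<0$ for every nonzero $V\in\Tc(d_0)\cap\Fc(d_1)$. Consequently, $\Sc(\theta,\Bc(d))$ is the same for all adapted $d$.
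\end{lem}

\begin{proof}
We induct on the rank of the torsion-free sheaf $V$. Put $d_t=(1-t)d_0+td_1$. The least HN slope of $V$ for $d_t/\ch_0$ is continuous in $t$, positive at 0 and nonpositive at 1. Choose $t$ where it vanishes, and write $d_t=\Omega L\,\ch_1^B-c\,\ch_0$. Let $Q$ be the last HN factor, of rank $r$. By \eqref{eq:bog} and \eqref{eq:hodge},
\[
2r\,\Omega\,\ch_2^B(Q)\leq\Omega\,\ch_1^B(Q)^2\leq\frac{c^2r^2}{\Omega L^2}<2wr^2.
\]
So $\theta(Q)<0$. The kernel of $V\to Q$ has smaller rank and lies in $\Tc(d_t)\cap\Fc(d_1)$, so it has $\theta\leq0$. The last claim follows from Lemma \ref{lem:heart}.
\end{proof}

For tilt stability with parameters $(\omega,B,w)$, and any $s\in\RR$, we have
\begin{equation}\label{eq:recentre}
N-sD=\omega^{n-2}\ch_2^{B+s\omega}-\bigl(w+\tfrac12s^2\omega^n\bigr)\ch_0.
\end{equation}
The function $D=\omega^{n-1}\ch_1^{B+s\omega}+s\omega^n\ch_0$ is adapted to \eqref{eq:recentre}, because $w>0$.

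The next lemma provides a curve class that stays fixed while $\omega_\e$ degenerates.

\begin{lem}\label{lem:fixed}
There is an ample class $L_0$ on $Y$ with the following property. Put $\gamma=H^{n-2}L_0$. Let $\Omega=\omega_{\e_1}\cdots\omega_{\e_{n-2}}$, where $\e_i\geq0$ and $s=\sum\e_i$ is positive and small. Then $\gamma=\Omega L_\Omega$ for an ample class $L_\Omega$ that tends to $L_0$ as $s\to0$. Moreover, $M\mapsto\Omega M^2$ is negative definite on $\gamma^\perp$.
\end{lem}

\begin{proof}
Write $b_\Omega(M,M')=\Omega MM'$, and put $b_0=b_{H^{n-2}}$ and $b_1=b_{H^{n-3}A}$. Then $b_\Omega=b_0+sb_1+O(s^2)$. The radical of $b_0$ is the space $K$ of Lemma \ref{lem:kernel}. By the Hodge index theorem on $S$, the form $b_1$ is negative definite on $K$.

Let $K'$ be the $b_1$-orthogonal complement of $K$. It contains $H$. If $q^*\eta$ is the $K$-component of $A$, then $L_0=A+q^*(mH-\eta)$ lies in $K'$, and is ample for $m\gg0$.

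Define $T_\Omega:N^1(Y)\to K'^*\oplus K^*$ by
\[
T_\Omega(M)=\bigl(b_\Omega(M,-)|_{K'},\ s^{-1}b_\Omega(M,-)|_K\bigr).
\]
As $s\to0$, it tends to the isomorphism $T_0=b_0|_{K'}\oplus b_1|_K$. So $b_\Omega$ is nondegenerate for small $s$, and $L_\Omega=T_\Omega^{-1}T_0(L_0)$ tends to $L_0$. The linear forms $\Omega L_\Omega$ and $\gamma$ agree on $K'$ and both vanish on $K$, so they are equal. Negative definiteness follows from nondegeneracy and \eqref{eq:hodge}.
\end{proof}

\subsection{A correspondence without a limit}

\begin{thm}\label{thm:exact}
Suppose $w_0>0$. Given $\mu\in\RR$, shift $B$ by a multiple of $H$ so that $\mu_0=\mu$ in \eqref{eq:match}. Let $L$ be any ample class on $Y$, and let $0\neq E\in D^b(X)$. The following are equivalent:
\begin{itemize}
\item[(i)] $E\in\Ac_\mu$ and $\Hom(\Wc_\infty[-1],E)=0$.
\item[(ii)] $\Phi E[1]$ is $(H^{n-2},L,B,w_0)$-semistable of slope zero.
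\end{itemize}
A reflexive sheaf $E$ of slope $\mu$ is $\mu_\alpha$-(semi)stable if and only if $\Phi E[1]$ is $(H^{n-2},L,B,w_0)$-(semi)stable.
\end{thm}

\begin{proof}
Put $d=\gamma\,\ch_1^B$, with $\gamma$ as in Lemma \ref{lem:fixed}. Let $V$ be a nonzero sheaf in $\Tc^l\cap\Fc(d)$ or in $\Tc(d)\cap\Fc^l$. For small $\e$, both $d$ and $D_\e$ are adapted to $\omega_\e^{n-2}\ch_2^B-\frac12w_0\ch_0$. By Lemma \ref{lem:adapted}, this function is negative on $V$. Letting $\e\to0$ gives $N_0(V)\leq-\frac12w_0\rk V<0$. Lemmas \ref{lem:heart} and \ref{lem:adapted} now give
\[
\Sc(N_0,\Bc^l)=\Sc(N_0,\Bc(d))=\Sc\bigl(N_0,\Bc(H^{n-2}L\,\ch_1^B)\bigr).
\]
By \eqref{eq:match}, this category is the image of $\Sc(\tau,\Ac)$ under $\Phi[1]$.

For $(H^{n-2},L,B,w_0)$-stability we have $\Bc^0=\Nc$, by \ref{ss:tilt}. So, by Lemma \ref{lem:king} and \eqref{eq:N}, condition (ii) means that $E\in\Sc(\tau,\Ac)$ and
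\[
\Hom(\Vc,E)=0=\Hom(\Wc_\infty[-1],E).
\]
By Lemma \ref{lem:first}, this is (i).

A reflexive sheaf $E$ has $\mathrm{Ext}^1(T,E)=0$ for all $T\in\Coh^{\leq n-2}(X)$. This gives the claim on semistability.

Suppose $E$ is stable, and let $E'\to E\to E''$ be a triangle in $\Sc(\tau,\Ac)$ with $E'\neq0$. Then $E'\in\Ac_\mu$, and the Ext vanishing excludes $\rk E'=0$. By stability $\rk E''=0$. Since also $H^1(E'')=0$, Lemma \ref{lem:first} gives $E''\in\Vc$. So $\Phi E[1]$ is stable by Lemma \ref{lem:king}.

If $E$ is strictly semistable, it is an extension of two torsion-free semistable sheaves of slope $\mu$. Their transforms do not lie in $\Nc$, so $\Phi E[1]$ is not stable.
\end{proof}

\subsection{Ample classes near the fiber direction}
When $\e>0$ and $w_\e>0$, we write $\nu_\e$-stability for tilt stability with parameters $(\omega_\e,B,w_\e)$.

\begin{thm}\label{thm:small}
Suppose $w_0>0$, and let $F\in D^b(Y)$ have $D_0(F)>0$. The following are equivalent:
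\begin{itemize}
\item[(i)] $F$ is limit tilt (semi)stable.
\item[(ii)] There is $\e_0>0$ such that $F$ is $\nu_\e$-(semi)stable for $0<\e<\e_0$.
\item[(iii)] $F$ is $\nu_\e$-(semi)stable for a sequence of $\e$ tending to $0$.
\end{itemize}
Given the parameters, $\e_0$ depends only on the numerical Chern character of $F$ and on an integer $m$ for which $H^0(F)\otimes\OO(mA)$ is globally generated.
\end{thm}

\begin{proof}
Assume (iii). Then $F\in\Bc^l$ by Lemma \ref{lem:limitpair}. A short exact sequence in $\Bc^l$ is exact in $\Bc(D_\e)$ for small $\e$, and the slopes of its terms are rational functions of $\e$ or $+\infty$. This gives (i). It remains to show that (i) implies (ii). All constants below depend only on the data listed in the statement.

\emph{Step 1: a fixed heart.} Put $s_\e=N_\e(F)/D_\e(F)$ and $\theta_\e=N_\e-s_\e D_\e$. Write $\theta$ for the corresponding function with values in $\RR(\e)$. Take $L_0,\gamma$ from Lemma \ref{lem:fixed}, and choose $c>0$ with $c^2<2w_0\gamma L_0$. Set
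\[
d=\gamma\,\ch_1^{B+s_0H},\qquad d^\pm=d\pm c\,\ch_0.
\]
By \eqref{eq:recentre} and Lemma \ref{lem:fixed}, there is a rational $\delta>0$ such that:
\begin{itemize}
\item for $\e\in[0,\delta]$, we have $D_\e(F)>0$ and $w_\e>0$, and $d,d^\pm$ are adapted to $\theta_\e$;
\item Lemma \ref{lem:fixed} applies to $\Omega_k=H^{n-2-k}\omega_\delta^k$ for $1\leq k\leq n-2$.
\end{itemize}
We also put $\Omega_0=H^{n-2}$.

For $0<\e\leq\delta$, the function $D_\e$ is adapted to $\theta_\e$ as well. By Lemma \ref{lem:adapted}, $\theta\prec0$ on the nonzero sheaves of $\Tc^l\cap\Fc(d)$ and $\Tc(d)\cap\Fc^l$. Hence
\begin{equation}\label{eq:same}
\Sc(\theta,\Bc^l)=\Sc(\theta,\Bc(d)),\qquad\Sc(\theta_\e,\Bc(D_\e))=\Sc(\theta_\e,\Bc(d)),
\end{equation}
and likewise for $d^\pm$. In particular $F\in\Bc(d)\cap\Bc(d^-)$, so
\[
c\rk H^0(F)\leq d(H^0(F))\leq d(F).
\]

\emph{Step 2: bounds on quotients.} Call a quotient $G$ of $F$ in $\Bc(d)$ \emph{reduced} if $U=H^{-1}(G)$ lies in $\Fc(d^+)$. Fix a norm on $N^1(Y)$. For reduced $G$, put $x=\|\ch_1(G)\|$ and $y_k=\Omega_k\ch_2(G)$. We claim that there is a constant $C>0$ with
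\begin{equation}\label{eq:bounds}
|\ch_0(G)|\leq C,\qquad y_k\geq-C\quad(0\leq k\leq n-2),\qquad y_1\geq C^{-1}x^2-C.
\end{equation}

The sheaf $Q=H^0(G)$ is a quotient of $H^0(F)$, so its rank is bounded. Also $0\leq d(Q)\leq d(F)$. Since $Q(mA)$ is globally generated, it has a filtration whose factors are structure sheaves $\OO_{Z_i}$ of closed subschemes. For $Z_i\neq Y$, let $M_i$ be the divisorial part of $Z_i$. Then $\ch_1(\OO_{Z_i})=M_i$, and $\ch_2(\OO_{Z_i})+\frac12M_i^2$ is effective. The sum $\sum\gamma M_i$ is bounded. So the nonzero $M_i$ are bounded in number and lie in finitely many numerical classes. Thus $\ch_1(Q)$ is bounded, and each $\Omega_k\ch_2(Q)$ is bounded below.

Suppose $U\neq0$. Then $c\rk U\leq-d(U)\leq d(F)$. All HN factors of $U$ have $d\leq0$, so $\mu_\gamma^+(U)-\mu_\gamma^-(U)\leq d(F)$. For each $k$, the class $\gamma$ is the product of $\Omega_k$ with an ample class. So \eqref{eq:bog} gives
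\[
\Omega_k\ch_2(U)\leq\frac{\Omega_k\ch_1(U)^2}{2\rk U}+\text{constant}.
\]
The degree $\gamma\,\ch_1(U)$ is bounded. The form defined by $\Omega_k$ is negative semidefinite on $\gamma^\perp$, and negative definite for $k\geq1$. As $\ch(G)=\ch(Q)-\ch(U)$, we obtain \eqref{eq:bounds}.

\emph{Step 3: the threshold.} Put $t=\e/\delta$ and $\beta_k=\binom{n-2}{k}t^k(1-t)^{n-2-k}$. Then $\omega_\e^{n-2}=\sum\beta_k\Omega_k$. So
\[
\theta_\e(G)=\sum_k\beta_ky_k+\ell_\e(G),
\]
where $\ell_\e$ is linear in $(\ch_0,\ch_1)$ and smooth in $\e\in[0,\delta]$. By \eqref{eq:same} we have $\theta(G)\succeq0$, so $\theta_0(G)\geq0$. For reduced $G$ and $0<t\leq\frac12$, it follows that
\[
\theta_\e(G)\geq\theta_\e(G)-\beta_0\theta_0(G)=\sum_{k\geq1}\beta_ky_k+(\ell_\e-\beta_0\ell_0)(G)\geq t\,(C_1^{-1}x^2-C_1x-C_1)
\]
for a constant $C_1>0$. This is positive once $x$ exceeds a constant $C_2$.

Consider now the reduced quotients with $x\leq C_2$ and $\theta(G)\succ0$, of all limit tilt semistable $F$ with the given data. They have finitely many numerical values of $(\ch_0,\ch_1)$. For each value, the vectors $(y_k)$ lie in a fixed lattice $\frac1M\mathbb Z^{n-1}$ and are bounded below, and $\theta_\e(G)$ is nondecreasing in each $y_k$. By Dickson's lemma, we need only test finitely many classes. So there is $\e_0\in(0,\delta/2)$ such that $\theta_\e(G)>0$ for $0<\e<\e_0$, for every reduced quotient with $\theta(G)\succ0$.

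\emph{Step 4: conclusion.} Let $G$ be a quotient that is not reduced, and let $R\neq0$ be the $\Tc(d^+)$-part of $H^{-1}(G)$. Then $R[1]\subseteq G$ in $\Bc(d)$, and $G/R[1]$ is reduced. Since $R\in\Tc(d^+)\cap\Fc(d)$, Lemma \ref{lem:adapted} gives $\theta_\e(R[1])>0$.

So for $0<\e<\e_0$, every quotient $G$ of $F$ in $\Bc(d)$ has $\theta_\e(G)\geq0$, with equality only if $\theta(G)=0$. Both limit tilt stability and $\nu_\e$-stability have $\Bc^0=\Coh^{\leq n-3}(Y)$. Now (ii) follows from \eqref{eq:same} and Lemma \ref{lem:king}.
\end{proof}

\begin{cor}\label{cor:tilt}
Suppose $w_0>0$, and let $E$ be a $\mu_\alpha$-stable torsion-free sheaf. Then $\Phi E[1]$ is stable of finite slope for some tilt stability on $Y$ if and only if $E^{**}/E$ has no nonzero subsheaf in $\Wc_\infty$.
\end{cor}

\begin{proof}
For $T\in\Wc_\infty$ we have $\Hom(\Phi T,\Phi E[1])\cong\Hom(T,E^{**}/E)$, and $\Phi T$ has slope $+\infty$ for every tilt stability. This gives necessity. Since $\Wc_\infty$ is closed under quotients, sufficiency follows from Corollary \ref{cor:twist} and Theorem \ref{thm:small}.
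\end{proof}

\section{A stable bundle whose transform is never tilt semistable}\label{sec:counter}

We finish by showing that the hypothesis $w_0>0$ cannot be dropped from Corollary \ref{cor:tilt}.

\subsection{The surface}
Let $Z$ be a K3 surface with N\'eron-Severi lattice $U\oplus\mathbb Ze$, where $U$ is the hyperbolic plane and $e^2=-8$. It exists because every even lattice of signature $(1,r)$ with $r\leq9$ occurs in this way \cite[Corollary 2.9]{Mor}. After reflections and a change of sign, $U$ is spanned by the fiber $f$ and a section $\Theta$ of an elliptic fibration $Z\to\mathbb P^1$. Since $\mathbb Ze$ contains no $(-2)$-class, all fibers are integral. So the fibration is Weierstra{\ss}; let $\Phi_Z$ be its Poincar\'e transform.

The classes $\sigma_\pm=\Theta+4f\pm e$ have square $-2$ and fiber degree 1, so they are sections. We have $\Theta\sigma_\pm=2$. Hence $M_\pm=\Theta+\sigma_\pm$ is nef, with $M_\pm^2=0$ and $M_\pm f=2$.

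\subsection{The bundle}
Put $P_1=\OO(\Theta)$ and $P_2=\OO(f-\sigma_+)$. The class $c_1(P_2)-c_1(P_1)=f-M_+$ has square $-4$, so $\chi(P_1,P_2)=0$. It has negative fiber degree, so it is not effective. For a point $z\in Z$, the Serre construction \cite[Theorem 5.1.1]{HL} therefore gives a locally free extension
\[
0\to P_1\to E_0\to I_z\otimes P_2\to0.
\]

The class $f-M_+$ is negative on $f$ and positive on $M_+$. So there is an ample divisor $h_0$ orthogonal to it. Put $h=2h_0+M_+$. Every curve has $h$-degree at least 2, and
\[
\mu_h(P_1)+1=\mu_h(E_0)=\mu_h(P_2)-1.
\]
An invertible subsheaf of $E_0$ either lies in $P_1$, or is isomorphic to $P_2(-\Gamma)$ for a nonzero effective divisor $\Gamma$. So $E_0$ is $\mu_h$-stable.

\begin{thm}\label{thm:counter}
Let $C$ be an elliptic curve, and let $\Phi$ be the Poincar\'e transform of the $K$-trivial Weierstra{\ss} threefold $X=Z\times C\to\mathbb P^1\times C$. Let $E$ be the pullback of $E_0$. Then $E$ is slope stable for $\bo=h+[Z\times\mathrm{pt}]$. No shift of $\Phi E$ is tilt semistable, for any ample class $\omega$, any $B$ and any $w>0$.
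\end{thm}

\begin{proof}
We have $\bo^2=h^2[\mathrm{pt}\times C]+2h\cdot[Z\times\mathrm{pt}]$. The bundle $E$ is trivial on the curves $\mathrm{pt}\times C$ and $\mu_h$-stable on the surfaces $Z\times\mathrm{pt}$. Hence it is slope stable for $\bo$.

The line bundles $P_1,P_2$ have fiber degrees $1,-1$. By cohomology and base change, $U_1=\Phi_ZP_1$ and $U_2=\Phi_ZP_2[1]$ are line bundles, of fiber degrees $-1$ and $1$.

The functor $\Phi_Z$ acts by an isometry on the algebraic Mukai lattice. It preserves the span of the classes of $\OO_Z,\OO_\Theta,\OO_f,\OO_z$, because $\Phi_Z\OO_\Theta=\OO_Z$, $\Phi_Z\OO_Z=\OO_\Theta(-2)[-1]$, and it preserves complexes supported on fibers. So it acts by a sign on the orthogonal complement $\mathbb Ze$. Therefore
\[
\xi:=c_1(U_2)-c_1(U_1)=2\Theta+af\pm e
\]
for some integer $a$. From $\chi(U_1,U_2)=-\chi(P_1,P_2)=0$ we get $\xi^2=-4$, so $a=3$. Thus $\xi=M-f$, where $M$ is one of the nef classes $M_\pm$, and $M\xi=-2$.

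We use the same letters for pullbacks to $X$, and put $F=\Phi E[1]$. The functor $\Phi_Z^0$ is left exact, $\Phi_Z^1$ is right exact, and $\Phi_Z^1\OO_z=0$. Hence
\[
U_1\subseteq H^{-1}(F),\qquad H^0(F)\twoheadrightarrow U_2.
\]
So $F$ is the only shift of $\Phi E$ that can lie in the heart of a tilt stability. If it does, its slope $s$ is finite, since $H^0(F)$ has positive rank.

Suppose $F$ is tilt semistable. By Lemma \ref{lem:king}, \eqref{eq:recentre} and Lemma \ref{lem:adapted}, it lies in $\Bc(d_L)$ for every ample $L$, where $d_L=\omega L\,\ch_1^{B+s\omega}$. Then $d_L(U_1)\leq0<d_L(U_2)$, so $\omega L\xi>0$. Letting $L$ tend to $M$ gives
\[
0\leq\omega M\xi=-2\,\omega\cdot[\mathrm{pt}\times C]<0,
\]
a contradiction.
\end{proof}

\end{document}
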